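\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\numberwithin{thm}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\Irr}{\mathcal Irr}
\newcommand{\dR}{{\bf R}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spl}{Spl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

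\title{Rationality of generalized Hitchin systems on rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generalized Hitchin systems of Rains are moduli spaces of
$1$-dimensional sheaves on a rational surface, disjoint from an
anticanonical curve. Let $h$ be the greatest common divisor of the Euler
characteristic and the divisibility of the first Chern class. In dimension
greater than $2$ and characteristic not $2$, we show that the natural
$(h-1)$-dimensional Severi--Brauer variety over the moduli space has
rational total space, for every surface and every anticanonical curve. Thus
the moduli space is always separably unirational, and is rational when
$h=1$. In characteristic $0$ the obstruction to a universal sheaf has order
exactly $h$, so that every fine moduli space is rational.
\end{abstract}

\tableofcontents

\section{Introduction}

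To write down a Lax pair, one needs coordinates on a moduli space of linear
equations, and a universal equation in those coordinates. Rains \cite{R}
showed that for many kinds of difference and differential equations, the
Hitchin-type relaxation of the moduli problem has a uniform description.
One takes a rational surface $X$, an anticanonical curve $C$, and a class
$D$ whose generic member is integral and disjoint from $C$. The moduli space
$\Irr_X(D,x)$ classifies torsion-free sheaves of rank $1$ and Euler
characteristic $x$ on such members. It is a symplectic variety of dimension
$D^2+2$, and the question is whether it is rational and carries a universal
sheaf.

The space is rational when $D^2\le 0$ \cite[Prop.~6.3]{R}, so we assume
$D^2>0$. Let $r$ be the divisibility of $D$ in $\Pic(X)$, let $h=\gcd(x,r)$,
and let $p$ be the characteristic. By \cite[Thm.~6.1]{R}, $\Irr_X(D,x)$ is
rational if $x\equiv\pm1\pmod r$. That theorem also gives unirationality
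when the generic curve has no cusp, separable unirationality when
$p\nmid h$, and a universal sheaf when $h=1$; a subsequent remark suggests
that $h=1$ is necessary for the last. These questions are taken up again in
\cite{R2}, but we know of no larger range of $x$ in the literature in this
generality.

We treat all $x$. The obstruction to a universal sheaf is represented by a
Severi--Brauer variety of dimension $h-1$ over the function field of
$\Irr_X(D,x)$, and we show (Theorem \ref{thm:main}) that for $p\ne2$
\emph{the total space of this variety is always rational}. In particular,
\emph{$\Irr_X(D,x)$ is rational whenever $\gcd(x,r)=1$}, and is separably
unirational in every case. The curve $C$ may be smooth, reducible or
nonreduced, and nothing is assumed generic. For $p=0$ we also confirm the
suggestion about universal sheaves. We do not decide whether $\Irr_X(D,x)$
itself is rational for $h>1$; as we explain at the end, that question
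contains the stable rationality problem for matrix invariants. We prove
nothing in characteristic $2$.

The models for such a statement are the results of King and Schofield
\cite{KS} on curves and of Schofield \cite{Sch} on $\P^2$; see also
\cite{Yuan} for $1$-dimensional sheaves. Those results concern entire moduli
spaces, whereas $\Irr_X(D,x)$ is a symplectic leaf, cut out by nonlinear
conditions along $C$.

We first replace a $1$-dimensional sheaf by its Lazarsfeld--Mukai sheaf
\cite{Laz}, which has rank $x$ and is trivial on $C$. After blowing up, we
can twist this so that its first Chern class has divisibility $h$, a case
which can be handled directly. The twisted sheaf has too large a second
Chern class to be of Lazarsfeld--Mukai type, and most of the work lies in
showing that raising $c_2$ only contributes an affine space. For this we
pinch $C$ to a line, obtaining a non-normal K3 surface with a genus $1$
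fibration, and apply relative Fourier--Mukai transforms. When rank and fiber
degree are coprime, this adapts the method of Bridgeland \cite{Bri} and
Yoshioka \cite{Yos}. Otherwise we obtain spectral curves as in \cite{FMW},
and exploit the singularities that the pinching forces on them.

We work over an algebraically closed field $k$ with $p\ne2$, and write
$\sim$ for birational equivalence. ``Generic'' refers to the geometric
generic point. If $\cM$ is an irreducible space of simple sheaves with
obstruction class $\alpha\in\mathrm{Br}(k(\cM))$, then any vector space
attached functorially to the generic sheaf, with scalars acting by weight
$1$, is $\alpha$-twisted. Its dimension is divisible by the index of
$\alpha$, and its projectivization is a Severi--Brauer variety of class
$\alpha$. We write $\cM[h]$ for the total space of the one of dimension
$h-1$. Two Severi--Brauer varieties of the same class differ birationally by
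a projective space, and those of opposite classes and equal dimension are
birational by a Cremona transformation.

\section{Divisors orthogonal to the anticanonical curve}

By a blowup of $X$ we always mean an iterated blowup in points of the
anticanonical curve. The induced anticanonical curve is again called $C$,
and $\Irr_X(D,x)$ is unchanged. Write $K=K_X$. We use three known facts.
\begin{itemize}
\item[(V)] If $L$ is nef and big, then $H^i(K+L)=0$ for $i>0$. This holds on
  rational surfaces in every characteristic \cite{Muk2}.
\item[(H)] If $L$ is nef and $L\cdot C\ge2$, then $L$ is base point free and
  $H^1(L)=0$ \cite[Thm.~III.1]{Har}.
\item[(P)] If $q$ is a smooth point of $C$ and $\lambda$ has degree $0$ on
  each component, then $\sO_C(q)\otimes\lambda\cong\sO_C(q')$ for a unique
  smooth point $q'$ of the same component \cite[Prop.~5.14]{R}.
\end{itemize}

We may assume that no $-1$-curve on $X$ is orthogonal to $D$. Let $D_0$ be
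any class of which $D$ is a positive multiple, and put
\[
D_0^2=2\delta,\qquad K^2=-\kappa,\qquad \lambda=\sO_X(D_0)|_C.
\]
The class $D_0$ is nef, big, and orthogonal to each component of $C$.

\begin{lem}\label{lem:num}
\begin{itemize}
\item[(a)] $K+D_0$ is nef, $1\le\kappa\le2\delta$, and $C$ has a reduced
  component.
\item[(b)] For $a\ge1$, $|K+aD_0|$ has no base point on $C$, except possibly
  one smooth point.
\item[(c)] There is a ruling $f$ such that $n_0=D_0\cdot f$ satisfies either
  $n_0\le2\delta$, or $\kappa=1$ and $n_0\le2\delta+2$.
\end{itemize}
\end{lem}

\begin{proof}
The Hodge index theorem gives $\kappa\ge1$. So $X$ has a $-1$-curve, which
is not contained in $C$ and therefore meets a reduced component. By (V),
$K+D_0$ is effective. A curve of negative square on which $K$ is negative is
a $-1$-curve, so $K+D_0$ is nef, and its square $2\delta-\kappa$ is
nonnegative.

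Part (b) follows from (H) if $\kappa\ge2$. If $\kappa=1$, the restriction of
$K+aD_0$ to $C$ is $\sO_C(q)$ for a smooth point $q$ by (P), and its section
lifts to $X$ by (V).

For (c), move $D_0$ to the fundamental chamber \cite[Lem.~4.3]{R}. Thus
$D_0=ns+df-\sum r_ie_i$, with $8+\kappa$ terms $r_1\ge r_2\ge\cdots\ge1$,
with $d\ge n\ge r_1+r_2$, and with $\sum r_i=2n+2d$. Since
$r_1(r_1-r_2)\le(n-r_2)(n-2r_2)$,
\[
2\delta\ge(n-2r_2)(n+r_2)+2(d-n)(n-r_2)+\sum_{i\ge3}r_i(r_2-r_i).
\]
Hence $2\delta\ge n$ unless $d=n=2c$ with $c=r_1=r_2$. In that case
$2\delta=\sum r_i(c-r_i)>0$ and $\sum r_i=8c$. If $u$ of the $r_i$ are less
than $c$, then $u\ge2$, $\kappa\le u-1$ and $2\delta\ge u(c-1)$. For $u=2$
this is the second alternative. For $u\ge3$ it gives $2\delta\ge2c$, using
parity when $c=2$.
\end{proof}

\begin{lem}\label{lem:twist}
There is a blowup $X_1\to X$ in $\kappa$ points such that
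$\Lambda=-K_X+e_1+\dots+e_\kappa$ is trivial on $C$. If $2\le x\le r/2$,
then $D'=D-x\Lambda$ has positive square and divisibility $\gcd(x,r)$, and
its generic member is integral and disjoint from $C$.
\end{lem}

\begin{proof}
Let $C_i$ be a component of multiplicity $c_i$. Choose $K\cdot C_i\ge0$
general points of $C_i$, and at each blow up $c_i$ times along a smooth
branch transverse to $C_i$. This makes $\kappa$ blowups, after which
$\Lambda$ has degree $0$ on every component. The last center is a smooth
point of the anticanonical curve, so by (P) we can move it to make
$\Lambda|_C$ trivial.

Take $D_0=D/r$. For $a\ge2$ the class $N_a=aD_0-\Lambda$ has square
$2a^2\delta-2\kappa>0$ and is orthogonal to the components of $C$. On any
other curve it has degree at least that of the nef class
$K_{X_1}+N_a=2K_X+aD_0$. So $N_a$ is nef and big, and $D'$ is a sum of $x$
such classes. By \cite[Thm.~4.8]{R}, a nef class trivial on $C$ is
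generically integral unless it has square $0$ or degree $1$ on a pencil, and
neither happens here. Finally, $D'\cdot e_i=x$ and $D'\equiv D\bmod x$, which
gives the divisibility.
\end{proof}

\section{Lazarsfeld--Mukai sheaves}

The following is the usual isotropy of the Hitchin fibers.

\begin{lem}\label{lem:isotropy}
On any anticanonical rational surface, the simple pure $1$-dimensional
sheaves of class $D$ disjoint from $C$ form a smooth space of dimension
$D^2+2$. Those with a given Fitting support form a subspace of at most half
that dimension.
\end{lem}

\begin{proof}
Such a sheaf $N$ has $N(K)\cong N$. By Mukai's argument \cite{Muk1} it is
unobstructed, and the pairing $\mathrm{tr}(\beta\beta')$ on $\Ext^1(N,N)$ is
perfect. It suffices to show that the pairing vanishes on the
Kodaira--Spencer classes of a family with fixed support. Filter the family
by products of the ideals of the components of the support, and compare each
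piece with its pullback to the normalization of its component. After
shrinking the base, this relates the family by exact sequences of flat
families to direct images from fixed smooth curves and fixed points. The
trace is additive, and $\Ext^2$ vanishes on a smooth curve or a point.
\end{proof}

Call $E$ an \emph{LM sheaf of type $(D,x)$} if it is simple and torsion-free
of rank $x$, is locally free near $C$ and trivial on $C$, and has $c_1(E)=D$
and $H^*(E(K))=0$.

\begin{lem}\label{lem:LM}
If LM sheaves of type $(D,x)$ exist, their moduli space is birational to
$\Irr_X(D,-x)$, compatibly with obstruction classes.
\end{lem}

\begin{proof}
We have $H^0(E)\cong H^0(E|_C)$, so there is an exact sequence
\[
0\to H^0(E)\otimes\sO_X\to E\to N\to0
\]
with $N$ disjoint from $C$. The sheaf $N$ is pure, since
$\Ext^1(\sO_z,\sO_X)=0$ for a point $z$. The condition $H^*(E(K))=0$ says
exactly that $H^0(N)=0$ and that this is the universal extension of $N$ by
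$\sO_X$. So $\chi(N)=-x$, and $E\mapsto N$ is an open immersion of stacks.
Since $\dim|D|=D^2/2+1$, Lemma \ref{lem:isotropy} shows that the sheaves
with integral support are dense among the simple ones.
\end{proof}

\section{Pinching the anticanonical curve}\label{sec:pinch}

Let $\rho:X\to\P^1$ be a ruling with fiber class $f$. After a blowup, there
is a section $\sigma$ disjoint from $C$, and then $\sigma^2=-2$. Contracting
the components of fibers that miss $\sigma$ gives a map $X\to F_2$. The image
$C_0$ of $C$ is a flat double cover $\pi:C_0\to\P^1$ with
$\pi_*\sO_{C_0}=\sO\oplus\sO(-2)$.

\begin{lem}
There is a proper surface $\rho:Y\to\P^1$ and a morphism $X\to Y$ over
$\P^1$, which is an isomorphism off $C$ and maps $C$ onto a section
$\Delta$, such that
\[
\omega_Y\cong\sO_Y,\qquad \dR\rho_*\sO_Y\cong\sO\oplus\sO(-2)[-1].
\]
Sheaves on $Y$ that are locally free near $\Delta$ and trivial on $\Delta$
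correspond by pullback to sheaves on $X$ that are locally free near $C$ and
trivial on $C$.
\end{lem}

\begin{proof}
The vertical components of $C$ are exceptional over $F_2$, so can be
contracted to give a projective surface $\bar X$ with rational singularities
\cite{Art}. The ideal $\omega_{\bar X}\subset\sO_{\bar X}$ cuts out a copy of
$C_0$. Let $\nu:\bar X\to Y$ be the pushout along $\pi$ \cite{Fer}. The
sequence
\[
0\to\sO_Y\to\nu_*\sO_{\bar X}\to\sO_\Delta(-2)\to0
\]
computes $\dR\rho_*\sO_Y$ and shows that $Y$ is Cohen--Macaulay. As in
\cite{Reid}, $\omega_Y$ consists of the sections of
$\omega_{\bar X}(C_0)=\sO_{\bar X}$ whose residue lies in the kernel of the
trace $\pi_*\omega_{C_0}=\sO\oplus\sO(-2)\to\omega_\Delta$. That kernel is
$\sO$, so $\omega_Y=\sO_Y$. The last claim follows by descent to the rational
singularities and patching along the pushout.
\end{proof}

Let $Y_0$ be the surface obtained in the same way from $F_2$. Its fibers are
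nodal or cuspidal cubics, and $\sO_Y$ has derived direct image $\sO_{Y_0}$.
Fix a nonempty affine open $U\subset\P^1$ over which $X\to F_2$ is an
isomorphism, and call the remaining fibers \emph{special}.

A sheaf is \emph{perfect} if it has finite projective dimension. Write
$\cR^i(A,B)$ for the cohomology sheaves of $\dR\rho_*\dR\mathcal Hom(A,B)$.
For perfect torsion-free sheaves, relative duality shows that only $\cR^0$
and $\cR^1$ occur, that
\begin{equation}\label{eq:dual}
\cR^1(A,B)/\text{torsion}\cong\cR^0(B,A)^\vee(-2),
\end{equation}
and that the torsion subsheaves of $\cR^1(A,B)$ and $\cR^1(B,A)$ are dual.
Let $\Spl$ be the algebraic space of simple perfect sheaves on $Y$. Since
$H^1(\sO_Y)=0$, determinants are locally constant, and Mukai's argument shows
that $\Spl$ is smooth of dimension $2-\chi(F,F)$ at $F$.

By a \emph{transform} we mean an autoequivalence of $D^b(Y_0)$ in the group
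generated by the shift, by $\otimes\,\sO(\sigma)$, and by the relative twist
$T(F)=\mathrm{cone}(\rho^*\dR\rho_*F\to F)$ \cite{ST,HLS}. Transforms are
linear over $\P^1$ and commute with base change, so they also act on $Y_U$
and on the fibers. They act on rank and fiber degree through all of
$\SL_2(\Z)$. The next lemma is contained in \cite{BK} in characteristic $0$.

\begin{lem}\label{lem:FM}
Let $\Xi$ be an effective Cartier divisor on a fiber of $Y_0$. Any transform
of $\sO_\Xi$ is a shift of a semistable bundle or of a sheaf of finite
length.
\end{lem}

\begin{proof}
We induct on the length of a word, and by duality need only consider $T$.
If $F$ is perfect of finite length, then $T(F)[-1]$ is locally free. If $F$
is a semistable bundle, the derived fiber of $T(F)$ at $y$ is
$\dR\Gamma(F\otimes\mathfrak m_y)[1]$, with cohomology
$\Hom(\mathfrak m_y^\vee,F)$ and $\Hom(F,\mathfrak m_y^\vee)^*$. As
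$\mathfrak m_y^\vee$ is stable of slope $1$, either one of these vanishes for
all $y$, or both vanish for almost all $y$. So $T(F)$ is a shifted bundle or
sheaf of finite length. In the first case it is $\dR\Hom$-orthogonal to the
bundle obtained by the same word from a smooth point outside $\Xi$, and
Riemann--Roch rules out a subsheaf of larger slope.
\end{proof}

Line bundles are transforms of smooth points, so the lemma applies to them
as well. Now fix a rank $x\ge2$ and a determinant of fiber degree $n$, and
let $m=\gcd(x,n)$.
\begin{itemize}
\item If $m\ge2$, choose a transform $\Phi$ such that $\Phi^{-1}$ takes
  smooth points to bundles of rank $x/m$ and degree $n/m$. Then $\Phi^{-1}$
  takes each $\sO_\Xi$ to a bundle. It therefore takes every sheaf of finite
  length to a sheaf, since a residue field has two-sided free resolutions
  over $\sO_\Xi$. Call a sheaf $F$ on a fiber \emph{good} if
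  $\Phi(F)\cong\sO_\Xi$ for some $\Xi$. Here $\Xi$ moves in a fixed linear
  system $\P^{m-1}$.
\item If $m=1$, split $n/x$ into its Farey parents, to obtain a transform
  $\Phi$ such that $\Phi^{-1}(\sO_y)$ and $\Phi^{-1}(\sO(-y))$ are bundles
  whose sum has rank $x$ and degree $n$. Call $F$ \emph{good} if $\Phi(F)$
  is a line bundle, or the sum of a line bundle and $\sO_y$ with $y$ smooth.
\end{itemize}
In both cases goodness is an open condition.

\begin{lem}\label{lem:codim}
In the smooth stack of perfect sheaves on a fiber with the given rank and
determinant, the sheaves that are not good have codimension at least $2$.
\end{lem}

\begin{proof}
Such a sheaf is locally the cokernel of an $(x+c)\times c$ matrix, and every
local deformation globalizes with fixed determinant. So those which are not
locally free have codimension at least $x$.

For bundles we adapt an argument of \cite{DN}. Let $\mathfrak D_1$,
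$\mathfrak D_2$ be distinct prime divisors. After a large twist, their
general members and all good bundles are generated by global sections and
acyclic, and are extensions of the determinant $L$ by $\sO^{x-1}$. On the
vector space $\Ext^1(L,\sO^{x-1})$, the divisor $\mathfrak D_i$ is cut out by
a $\GL_{x-1}$-semi-invariant $u_i$, and some $\phi=u_2^b/u_1^a$ with $a,b>0$
is invariant. The extension structures on a fixed bundle are the everywhere
independent $(x-1)$-tuples of sections. These form the complement of an
irreducible cone in a vector space, so carry no nonconstant invariant unit.
Thus $\phi$ depends only on the isomorphism class of the bundle.

Suppose $\mathfrak D_1$ contains no good bundle, and take $\mathfrak D_2$
meeting the good locus. If $m=1$, there is a dense isomorphism class, so
$\phi$ is constant. If $m\ge2$, then $\phi$ descends to a regular function on
$\P^{m-1}$, and is again constant. This is absurd, as $\phi$ vanishes on
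$\mathfrak D_2$.
\end{proof}

\section{Raising the second Chern class}

To \emph{add a point} to a sheaf means to pass to the kernel of a general
surjection onto $\sO_z$, for a general point $z$. Let $E_0$ be a torsion-free
sheaf of rank $x\ge2$ on $Y$, locally free near $\Delta$ and trivial on
$\Delta$, such that
\begin{equation}\label{eq:higgs}
\Hom(E_0,E_0(f))=H^0(\sO(f))\cdot\mathrm{id}.
\end{equation}
This condition survives adding points. Let $\cM_u$ be the component of $\Spl$
containing the sheaves obtained from $E_0$ by adding $u$ points. As $\Spl$ is
smooth, adding a point to a member of $\cM_u$ gives a member of $\cM_{u+1}$,
and $\dim\cM_{u+1}=\dim\cM_u+2x$. Let $h_u$ be the greatest common divisor of
$x$, $\chi(F)$ and the divisibility of $c_1(F)$ on $X$, for $F\in\cM_u$. By
Riemann--Roch on $X$ and $\Delta$, it divides $\chi(A,F)$ for every bundle
$A$ on $Y$. This section is devoted to the following result.

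\begin{prop}\label{prop:stab}
If $v\ge u\ge x-1$ and $h_u=h_v=h$, then
$\cM_v[h]\sim\cM_u[h]\times\A^{2x(v-u)}$.
\end{prop}

It suffices to show that both spaces are birational to products of one
variety with affine spaces.

For $F$ satisfying \eqref{eq:higgs}, the cokernel of
$\Ext^1(F,F)\to\Ext^1(F_t,F_t)$ is dual to $\Hom(F,F(f))/\Hom(F,F)$, which
has dimension $1$. So restriction to the fiber over $t\in U$ is a smooth map
to the stack of Lemma \ref{lem:codim}. It follows that \emph{the generic
member of any $\cM_u$ is good on every fiber over $U$.}

\subsection{Coprime rank and degree}

Suppose $G$ is perfect and torsion-free, and its restriction to the general
fiber is the transform of a line bundle. The determinant fixes that line
bundle, so there is a unique bundle $G^\circ$ on $Y_U$ with the same generic
fiber as $G$ and of this form on every fiber. Let $G^\flat$ be the sheaf
obtained by gluing $G^\circ$ to the restriction of $G$ to a neighborhood of
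the special fibers. It is simple, and unique up to twisting by multiples of
$f$; we ignore such twists.

\begin{lem}\label{lem:fill}
Given a family of such sheaves $G$ over a henselian discrete valuation ring
$R$, with closed member $G_0$, there is a family with closed member
$G_0^\flat$ which agrees with $G$ near the special fibers.
\end{lem}

\begin{proof}
Let $B\subset U_R$ be the closed set over which the fibers of $G$ and
$G^\circ$ differ, and let $B_1$ be the union of the components that meet the
closed fiber of $U_R$. Then $B_1$ is finite over $R$, hence closed in
$\P^1_R$, and is disjoint from the union $B_2$ of the other components. Over
$U_R\setminus B$, which has trivial Picard group, we have $G\cong G^\circ$.
Glue $G$ over $\P^1_R\setminus B_1$ to $G^\circ$ over $U_R\setminus B_2$.
\end{proof}

Write $\Hilb^d$ for the Hilbert scheme of $d$ points on $Y_U\setminus\Delta$,
a rational variety.

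\begin{proof}[Proof of Proposition \ref{prop:stab} for $m=1$]
Here $h=1$. For generic $F\in\cM_u$, goodness says that $\Phi(F|_{Y_U})$ is a
line bundle times the ideal of some $Z\in\Hilb^d$. Removing $Z$ gives
$F^\flat$, and $F$ is recovered from $(F^\flat,Z)$. Since
$\chi(F,F)=\chi(F^\flat,F^\flat)-2d$, the sheaves $F^\flat$ are dense in a
component $L_u$ of $\Spl$, and $\cM_u\sim L_u\times\Hilb^d$.

The generic member of $\cM_v$ specializes to the result of adding $v-u$
points to $F$. Lemma \ref{lem:fill} turns this into a family whose closed
member is the generic point $F^\flat$ of $L_u$. The generic member of that
family must then be the generic point of $L_u$ as well, so $L_v=L_u$.
\end{proof}

\subsection{Spectral curves}

For the rest of the section $m\ge2$.

\begin{lem}\label{lem:spec}
For $u\ge1$ and generic $F\in\cM_u$, $\Phi(F|_{Y_U})$ is a line bundle $\cN$
on an integral Cartier divisor $\Sigma$, finite over $U$. The scheme
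$J=\Sigma\cap\Delta$ has finite length $j\ge u$.
\end{lem}

\begin{proof}
For any $u\ge0$, goodness gives $\cN$ and $\Sigma$, and $F\mapsto\Sigma_t$ is
a smooth map to $\P^{m-1}$. That linear system is base point free, and its
general member is reduced since $p\ne2$. So $\Sigma$ is generically \'etale
over $U$, $J$ is finite, and the preimages $\Sigma^+\subset X_U$ form a
family with smooth total space. The components of $\Sigma^+$ are defined
after an \'etale base change, and must therefore be disjoint.

Specialize $F$, over a discrete valuation ring $R$, to the result of adding
$u$ points to a generic member of $\cM_0$ with spectral curve $\Sigma_0$. The
transform of a point is a shifted bundle of rank $x/m$ on its fiber, so
$\Sigma$ specializes to $\Sigma_0+(x/m)(f_1+\dots+f_u)$. Hence $j\ge u$.

Near $f_1$, the curve $\Sigma^+$ is given by a binary form over a
$2$-dimensional regular local ring. If $\Sigma$ were reducible, then after
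extending $R$ the form would factor over that ring, by Gauss's lemma. One
factor vanishes identically at the closed point, so the resultant of the
factors is not a unit. It is not divisible by the uniformizer of $R$, since
$\Sigma_0$ is reduced. So the factors have a common zero over the fraction
field of $R$, contradicting disjointness.
\end{proof}

Composing $\Phi$ with a twist by a multiple of $\sigma$, we may assume that
$\Phi^{-1}(\sO_{Y_0}[1])$ is a bundle of rank at most $x/m$, stable on the
fibers and of slope greater than $n/x$. Let $A$ be its pullback to $Y$, so
that
\[
\cR^0(A,A)=\sO,\qquad \cR^1(A,A)=\sO(-2),\qquad \cR^0(A,F)=0.
\]
Put $\cH(F)=\cR^1(A,F)/\text{torsion}$. This is a bundle of rank $m$ which
equals $\rho_*\cN$ over $U$, and the torsion lies at the special points.
Twist $A$ by a multiple of $f$, depending on $u$, so that
$2-m\le\chi(\cH(F))\le1$.

Any modification of $\cN$ at finitely many points induces one of $F$, which
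we leave unchanged near the special fibers. The result is simple because
$\Sigma$ is integral. Let $F^+$ correspond to
$\cN^+=\cN\otimes\sO_{\Sigma^+}$, which contains $\cN$ with colength $j$, and
let $Q$ be the variety parametrizing the sheaves $F^+$. The generic fiber of
$\cM_u\dashrightarrow Q$ consists of the line bundles in $\cN^+$ which
generate it over $\sO_{\Sigma^+}$. It is a torsor under the connected
$j$-dimensional group $\sO_{\pi^{-1}J}^*/\sO_J^*$. A section $s$ of $\cN^+$
which generates it along $\pi^{-1}J$ lies in exactly one of these line
bundles; call the corresponding sheaf $F_s$.

Put $\cH^+=\cH(F^+)$ and $b=\chi(\cH^+)=\chi(\cH(F))+j$. Since
$j\ge u\ge m-1$, we have $1\le b\le j+1$.

\begin{lem}\label{lem:natural}
We have $h^0(\cH^+)=b$ and $h^1(\cH^+)=0$. The generic section $s$ generates
$\cN^+$ along $\pi^{-1}J$, and spans $H^0(\cH(F_s))$.
\end{lem}

\begin{proof}
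Twist $\cN$ by $Z_1-Z_2$, where the $Z_i$ are generic effective divisors on
$\Sigma$ of the same large degree, divisible by $m$. The resulting sheaf
specializes to $F$, so is itself generic in $\cM_u$. The twist by $Z_1$ kills
$H^1$, as we see by specializing $Z_1$ to a sum of fibers. Since $\Sigma$ is
integral, each point of $Z_2$ lowers $h^0$ for as long as it is positive.
Thus $h^0=\max(\chi,0)$ for $\cH^+$, and likewise for each of its proper
subsheaves defined by vanishing at a point of $\pi^{-1}J$, by vanishing at a
singular point, or by having non-minimal valuation at a place over a special
point. So the generic $s$ lies in none of these subsheaves.

Let $Z\subset\Sigma$ be the divisor of $s$. For a section $s'$ of
$\cH(F_s)(-Z)$, the ratio $s'/s$ is regular at every place, so constant. As
before, we may move $Z$ to a generic divisor of the same degree without
losing genericity. Each generic point lowers $h^1$ for as long as it is
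positive, so $h^0(\cH(F_s))=\max(1,\chi(\cH(F_s)))=1$.
\end{proof}

Let $\bar\cW_u$ be the total space of $\P H^0(\cH^+)$ over the generic point
of $Q$. By the lemma, $s\mapsto F_s$ maps it birationally onto a subvariety
of $\cM_u$.

\begin{lem}\label{lem:reglue}
$\cM_u[h]\sim\bar\cW_u\times\P^{j+h-b}$.
\end{lem}

\begin{proof}
Work modulo the index $\iota$ of the obstruction class on $Q$. The twisted
space $H^0(\cN^+|_{\pi^{-1}J})$ gives $2j\equiv0$. Numerically, $[F^+]-[F]$
is $j$ times an integral class. Taking Euler characteristics of $F^+$ and of
its restrictions to a point, to $\sigma$ and to vertical curves thus shows
that $h$ is congruent to a multiple of $j$. Conversely,
$0\equiv\chi(A,F^+)=\chi(A,F)-j$ shows that $j$ is congruent to a multiple of
$h$. Hence $\iota$ divides $j+h$.

For $c\gg0$ we can therefore choose a general twisted subspace
$V\subset H^0(\cH^+(c))$ of dimension $j+h$ over $k(Q)$. For each $F_1$ over
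$F^+$, the subspace $H^0(\cH(F_1)(c))$ has codimension $j$. So $s\mapsto F_s$
maps $\P(V)$ dominantly to $\cM_u$, and the generic fiber is the
projectivization of a twisted space of dimension $h$. Thus $\P(V)$ has total
space $\cM_u[h]$. But $\P(V)$ and $\bar\cW_u$ are Severi--Brauer varieties of
the same class over $k(Q)$.
\end{proof}

\subsection{The special fibers}

It remains to compare $\bar\cW_u$ and $\bar\cW_v$. Let $\cW_u$ be the total
space of $\P\Ext^1(A,F^+)$. Its generic point $\xi$ lifts a section $s$, and
lies in $\Ext^1(A,F)$, where from now on $F=F_s$. The lifts of $s$ form a
coset of the torsion sections of $\cR^1(A,F)$. Form the extension
\[
0\to F\to G\xrightarrow{P}A\to0.
\]
Over $U$, $\Phi(G)$ is the cone of $s:\sO\to\cN$, which is the derived dual
of $I_Z(\Sigma)$, shifted by $1$. Thus $G^\flat$ is defined, and $G$ is
recovered from $G^\flat$ and $Z\in\Hilb^d$. The bundle $\cK(G)=\cR^0(G,A)$
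consists of the sections of $\cK(G^\flat)$ that vanish on $Z$. Let
$L_u\subset\Spl$ be the closure of the set of sheaves $G^\flat$.

The section $s$ spans $H^0(\cH(F))$, so vanishes nowhere on $\P^1$. The
sequence
\[
0\to\sO\xrightarrow{\xi}\cR^1(A,F)\to\cR^1(A,G)\to\sO(-2)\to0
\]
then shows that $\cR^1(A,G)$ has torsion only at special points, and that its
torsion-free quotient has no sections. By \eqref{eq:dual}, $H^1(\cK(G))=0$,
and $\cR^1(G,A)$ is supported at the special points. If its length is $\ell$,
then
\begin{equation}\label{eq:hom}
\dim\Hom(G,A)=\chi(G,A)+\ell.
\end{equation}

\begin{lem}\label{lem:local}
The space $\cW_u$ is birational to the projective bundle $\P\Hom(G,A)$ over
$L_u\times\Hilb^d$. Moreover, let $c\gg0$, and let $P':G^\flat\to A(cf)$ be
surjective near the special fibers.
\begin{itemize}
\item[(a)] In any deformation of the pair $(G^\flat,P')$, the sheaf remains
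  in $L_u$.
\item[(b)] The subspace $\Ext^1(A(cf),G^\flat)\circ P'$ of
  $\Ext^1(G^\flat,G^\flat)$ is independent of $P'$.
\end{itemize}
\end{lem}

\begin{proof}
Using $\dim Q=\dim\cM_u-j$, Lemma \ref{lem:natural} and $\chi(A,A)=2$, we
find
\[
\dim\cW_u=1-\chi(F,F)-\chi(A,F)=(2-\chi(G^\flat,G^\flat))+2d+\chi(G,A)-1.
\]
A point of $\cW_u$ is recovered from $(G^\flat,Z,P)$, so by \eqref{eq:hom}
$L_u$ has codimension at most $\ell$ in $\Spl$. Equality will give the first
claim.

Let $\eta$ denote the generic point of $\P^1$. By \eqref{eq:dual}, the groups
in (b) consist of the torsion sections of the corresponding sheaves $\cR^1$,
so
\[
\Ext^1(A(cf),G^\flat)=\Hom(A(cf),G^\flat_\eta/G^\flat),\qquad
\Ext^1(G^\flat,G^\flat)=\Hom(G^\flat,G^\flat_\eta/G^\flat)/H^0(k(t)/\sO).
\]
Both are supported on the special fibers. If $\tau P'$ is a scalar in
$k(t)/\sO$, then evaluating on the nonzero saturated subsheaf $\ker P'$ shows
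that the scalar is $0$, and then $\tau=0$. So $\tau\mapsto\tau P'$ is
injective. Dually, the obstruction map $\beta\mapsto P'\beta$ from
$\Ext^1(G^\flat,G^\flat)$ to the $\ell$-dimensional space
$\Ext^1(G^\flat,A(cf))$ is surjective.

The space of pairs is therefore smooth at $(G^\flat,P')$, of dimension
$\dim\Spl+\chi(G^\flat,A(cf))$. It contains a vector bundle of rank
$\chi(G^\flat,A(cf))+\ell$ over an open subset of $L_u$. Hence $L_u$ has
codimension exactly $\ell$, and the two spaces agree near $(G^\flat,P')$.
This proves (a), and identifies the subspace in (b) with the conormal space
of $L_u$.
\end{proof}

\begin{lem}\label{lem:same}
$L_u=L_v$.
\end{lem}

\begin{proof}
For $c\gg0$, the groups $\Ext^1(A(-cf),-)$ form a vector bundle over any
given bounded open subset of $\cM_v$. Let $\tilde G$ be the extension at its
generic point. Take $(F,\xi)$ generic in $\cW_u$, and add $v-u$ points to
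obtain $F'\in\cM_v$. As $\Ext^1(A,\sO_z)=0$, the class $\xi$ lifts to
$\Ext^1(A,F')$. Pulling back along a general map $A(-cf)\to A$ gives a
specialization of $\tilde G$ which agrees with $G$ near the special fibers.

Apply Lemma \ref{lem:fill} to this specialization. After clearing poles along
the modified fibers, the projections to $A$ make the resulting family a
deformation of a pair $(G^\flat,P')$. By Lemma \ref{lem:local}(a), its
generic member lies in $L_u$, so is the generic point of $L_u$. That is,
$\tilde G^\flat$ is the generic point of $L_u$. The same argument applies
with $u=v$.
\end{proof}

Finally, we must remove the choice of the lift $\xi$.

\begin{lem}\label{lem:descend}
There is a variety $\bar L$, depending only on $L_u$, such that $\bar\cW_u$
is birational to the product of $\bar L$ and an affine space.
\end{lem}

\begin{proof}
Work near the special fibers. The other lifts of $s$ are the classes
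$\xi+\tau$ with $\tau\in\Hom(A,F_\eta/F)$, and the corresponding extensions
are the subsheaves
\[
G_\tau=\{g+g':g\in G,\ g'\in F_\eta,\ g'\equiv\tau(Pg)\bmod F\}\subset G_\eta.
\]
Let $P'$ be a general local section of $\cK(G)$. It is surjective, and since
$m\ge2$, the pair $P,P'$ is part of a local basis. For any
$\tau\in\Hom(A,G_\eta/G)$, Lemma \ref{lem:local}(b) gives $\tau'$ such that
$\tau P-\tau'P'$ is a scalar in $k(t)/\sO$. The saturated subsheaf
$\ker P\cap\ker P'$ has rank at least $x-x/m>0$, so the scalar is $0$.
Composing with $P'$ gives
\[
(P'\tau)P=(P'\tau')P',
\]
with coefficients in $\Hom(A,A_\eta/A)=H^0(k(t)/\sO)$. Hence $P'\tau=0$. By
linearity this holds for every $P'\in\cK(G)$. In particular $P\tau=0$, so
$\tau$ takes values in $F_\eta/F$.

It follows that $\cK(G)\subset\cK(G_\tau)$, and by symmetry the two are equal
for general $\tau$. Now put
\[
G_-=\bigcap_\tau G_\tau=\bigcap_\tau\ker(\tau P).
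\]
The first expression is unchanged when $G$ is replaced by $G_\tau$, and the
second is independent of $P$. So $(G^\flat_-,\cK(G^\flat))$ depends only on
$G^\flat\in L_u$, and also depends only on the point of $\bar\cW_u$. Let
$\bar L$ be the variety of these pairs, each consisting of a simple sheaf
$G^\flat_-$ and a subsheaf $\cK$ of $\cR^0(G^\flat_-,A)$. Rank and fiber
degree are coprime, so a universal pair exists generically.

The map of Lemma \ref{lem:local} now descends to a dominant map from
$\bar\cW_u$ to the projective bundle over $\bar L\times\Hilb^d$ of sections
$P$ of $\cK$ vanishing on $Z$. It has a rational inverse, because
$F=\ker(P|_{G_-})$.
\end{proof}

Lemmas \ref{lem:reglue}, \ref{lem:same} and \ref{lem:descend} complete the
proof of Proposition \ref{prop:stab}.

\section{Sheaves with divisible first Chern class}

\begin{prop}\label{prop:base}
If $D=hD_0$ for some class $D_0$, then $\Irr_X(D,-h)[h]$ is rational.
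\end{prop}

\begin{proof}
The case $h=1$ is in \cite[Thm.~6.1]{R}, so let $h\ge2$. Contract the
$-1$-curves orthogonal to $D$, and choose a blowup $X'$ of $X$ with a map
$X'\to F_2$ as in Section \ref{sec:pinch}. We can arrange that $C_0$ is
reduced. Indeed, if it is a double section, blow up two general points of it,
with exceptional curves $e,e'$, and use the ruling $\sigma+2f-e-e'$ instead;
the horizontal components of $C$ are then $e$ and $e'$. In either case, by
Lemma \ref{lem:num}(b), a general point of a component of $C_0$ does not map
to a base point of $|K+D_0|$ on $X$. The bundle $\lambda$ descends to $C_0$,
and $\lambda^h$ is trivial.

\emph{A family of sheaves.} Put $W=\sO_{\P^1}(-\delta-1)^h$ and
$j=h(\delta+1)$. Let $B:\pi^*W\to(\lambda^{-1})^{\oplus h}$ be a matrix whose
determinant has divisor $\pi^*J$, with $J$ reduced and disjoint from the
branch locus. For $t\in J$, with $\pi^{-1}(t)=\{q,\bar q\}$, choose a class
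in
\[
\Ext^1(\sO_{f_t}(-1),\rho^*W)=W_t\otimes H^0(\sO_{f_t}(1))
\]
whose values at $q$ and $\bar q$ span $\ker B(q)$ and $\ker B(\bar q)$. Up to
scale, this is a point of a projective line with two points removed. We
obtain a sheaf on $F_2$,
\[
0\to\rho^*W\to F\to\bigoplus_{t\in J}\sO_{f_t}(-1)\to0,
\]
with $c_1(F)=0$, and $B$ identifies $F|_{C_0}$ with
$(\lambda^{-1})^{\oplus h}$. Since $W=\rho_*F$, the sheaf determines the
data, with $B$ taken up to change of bases, and $F$ is simple if $B$ is.

\emph{One member gives an LM sheaf.} Choose points $q_1,\dots,q_h\in C_0$,
forming general orbits under $\lambda$ in the sense of (P), and let $w$ be
the permutation with $\sO(q_{w(i)})\cong\sO(q_i)\otimes\lambda^{-1}$. Perform
the above construction with $\sO(-1)^h$ in place of $W$, using the diagonal
matrix whose entries have divisors $q_{w(i)}+\bar q_i$. Call the result
$F^-$. Letting the values of the extension classes at the $q_i$ tend to $0$
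degenerates $F^-$ to $\bigoplus I_{q_i}$. So for general classes, the
pullback of $F^-$ to $X'$ is trivial on the curves contracted in $X$, and
$F^-(K+D_0)$ has $h^0=h\delta$ and no higher cohomology.

Add $h\delta$ points to $F^-$. The result $F$ belongs to our family, and
$H^*(F(K+D_0))=0$. The images of its matrix $B$ at the points of $\pi^{-1}J$
include the $h$ coordinate hyperplanes and a general one, so $B$ is simple.
Thus $F(D_0)$ is an LM sheaf of type $(D,h)$ on $X$. By openness, so is the
general member of a component $\mathcal F$ of the family through $F$.

\emph{The structure of $\mathcal F$.} As in \cite[\S2]{R}, $B$ extends to the
surface $X^*=\P(\pi_*\lambda^{-1})$, which is $F_0$ or $F_2$ and contains
$C_0$ as an anticanonical curve. There it is equivalent to its cokernel
$\cL$, which has $h^0(\cL)=\chi(\cL)=h$. The support $\Sigma$ has class $hH$,
where $H^2=2\delta$ and $H\cdot C_0=2\delta+2$. With $g=h^2\delta+1$, its
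genus is $\gamma=g-j$. The condition that $\Sigma\cap C_0$ be a pullback from
$\P^1$ consists of $j-1$ linear equations, and defines a linear system
$\mathfrak d$ of dimension $g$. This system is base point free, since it is
so on $C_0$ and contains $C_0+|K_{X^*}+hH|$. Its general member has positive
square and is transverse to $C_0$, so is integral.

Simple matrices have $2g-1$ moduli, so those occurring in $\mathcal F$ have
at least $2g-j=g+\gamma$. By Lemma \ref{lem:isotropy}, applied after blowing
up $\Sigma\cap C_0$, those with a given support have at most $\gamma$.
Therefore the generic member of $\mathcal F$ has $\Sigma$ generic in
$\mathfrak d$, and $\cL$ is a generic line bundle on it. In particular
$\dim\mathcal F=g+\gamma+j=D^2+2$, and $\mathcal F\sim\Irr_X(D,-h)$ by Lemma
\ref{lem:LM}.

Now $\mathcal F[h]$ is the total space of $\P H^0(\cL)$. It parametrizes a
curve $\Sigma\in\mathfrak d$, an effective divisor $Z\subset\Sigma$ of degree
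$\gamma+h-1<g$, and the extension classes. The pairs $(\Sigma,Z)$ generically
form a projective bundle over a Hilbert scheme of points of $X^*$. Over such
a pair, $\cL=\sO_\Sigma(Z)$ is defined, and the extension classes form an
open subset of the Weil restriction of $\P^1$ from $J$. All of these are
rational.
\end{proof}

\section{Rationality and universal sheaves}

We now take $D_0=D/r$, on a surface where no $-1$-curve is orthogonal to $D$.

\begin{prop}\label{prop:reduce}
Suppose $2\le x\le r/2$ and $x\nmid r$, and let $h=\gcd(x,r)$. With $X_1$ and
$D'$ as in Lemma \ref{lem:twist},
\[
\Irr_X(D,-x)[h]\sim\Irr_{X_1}(D',-x)[h]\times\A^{2\kappa x^2}.
\]
\end{prop}

\begin{proof}
Take the ruling of Lemma \ref{lem:num}(c), and blow up $X_1$ further so that
it has a section disjoint from $C$. Write $r=a_1+\dots+a_x$ with
$a_i\in\{a,a+1\}$ and $a=\lfloor r/x\rfloor\ge2$; at least one $a_i$ equals
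$a+1$.

Partition the indices into minimal nonempty subsets on which the product of
the $\lambda^{a_i}$ is trivial, and let $w$ be a permutation with these
subsets as cycles. By (P), there are points $q_i$ on a reduced component of
the original curve $C$ with
$\sO_C(q_{w(i)})\cong\sO_C(q_i)\otimes\lambda^{a_i}$. Starting each cycle at
a general point makes each $q_i$ general, and they are distinct by
minimality. Let $X_2$ be the blowup of $X_1$ in these points, with
exceptional curves $\epsilon_i$, and put
\[
L_i=a_iD_0-\Lambda+\epsilon_i-\epsilon_{w(i)}.
\]
Each $L_i$ is trivial on $C$, and $\sum L_i=D'$.

Let $\nu_i=1$ if $w(i)\ne i$ and $\nu_i=0$ otherwise, and let
$g_i=a_i^2\delta-\kappa+1$. The cohomology of $L_i+K_{X_1}$ is that of
$2K+a_iD_0$ on $X$, with $\nu_i$ general points of $C$ imposed. By (V) and
(H), it has $h^0=g_i-\nu_i$ and no higher cohomology. In the same way, by
Lemma \ref{lem:num}(b), $L_i+\Lambda+K_{X_1}$ has $h^0=g_i+\kappa-\nu_i$ and
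no higher cohomology.

Put $b_i=2$ if $a_i=a$, and $b_i=h^0(D_0+f)=\delta+n_0+2$ if $a_i=a+1$. For
$i'\ne i$ we have
\[
h^0(L_i-L_{i'}+f)\le b_i-\nu_i,
\]
since $f$ and $D_0+f$ are base point free, and $\epsilon_{w(i)}$ has negative
coefficient when $\nu_i=1$. Lemma \ref{lem:num} gives
\[
g_i-b_i\ge
\begin{cases}
4\delta-1-\kappa\ge1&a_i=a,\\
8\delta-1-\kappa-n_0\ge2&a_i=a+1,
\end{cases}
\]
so that $u=\sum(g_i-b_i)-2\ge x-1$.

Let $Z_i$ consist of $b_i-\nu_i$ general points, and let $E_0$ be obtained by
adding two points to $\bigoplus I_{Z_i}(L_i)$. A map $E_0\to E_0(f)$ extends
to a matrix with entries in $H^0(L_i-L_{i'}+f)$. The off-diagonal entries of
row $i$ vanish on $Z_i$, so are $0$. The two added points then force the
diagonal entries to agree. Thus $E_0$ satisfies \eqref{eq:higgs}, both on
$X_2$ and on the pinched surface.

Let $E_u$ and $E_v$ be obtained from $E_0$ by adding $u$ and $v=u+\kappa x$
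points. Each general point imposes a nontrivial condition while sections
remain, so the counts above give
\[
H^*(E_u(K_{X_1}))=0,\qquad H^*(E_v(\Lambda+K_{X_1}))=0.
\]
Let $E$ be either sheaf. As $\epsilon_i$ lies in a fiber,
$\Hom(E,E(\epsilon_i))$ consists of scalars. By Serre duality, the space
$\Ext^1(E,E(-C))$ of deformations trivial on $C$ then surjects onto
$\Ext^1(E|_{\epsilon_i},E|_{\epsilon_i})$. Since $c_1(E)\cdot\epsilon_i=0$,
the general deformation is trivial on $\epsilon_i$, and descends to $X_1$.

Hence the general member of $\cM_u$ is an LM sheaf of type $(D',x)$, and the
general member of $\cM_v$ becomes one of type $(D,x)$ after twisting by
$\Lambda$. An LM sheaf of rank $x$ has Euler characteristic $x$ on the
pinched surface, so $h_u=h_v=h$. The result follows from Lemma \ref{lem:LM}
and Proposition \ref{prop:stab}.
\end{proof}

\begin{thm}\label{thm:main}
Let $(X,C)$ be an anticanonical rational surface over an algebraically closed
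field of characteristic $p\ne2$. Let $D$ be a class with $D^2>0$ and
divisibility $r$, whose generic member is integral and disjoint from $C$. Let
$x$ be any integer, and put $h=\gcd(x,r)$.
\begin{itemize}
\item[(a)] The variety $\Irr_X(D,x)[h]$ is rational. In particular,
  $\Irr_X(D,x)$ is separably unirational, and is rational if $h=1$.
\item[(b)] If $p=0$, the obstruction class has period and index $h$. Thus a
  universal sheaf exists over a nonempty open subset if and only if $h=1$.
\end{itemize}
\end{thm}

\begin{proof}
Twisting and duality let us replace $x$ by $x+r$ or $-x$. For (a) it thus
suffices to treat $\Irr_X(D,-x)$ with $x=r$ or $1\le x\le r/2$. If $x$
divides $r$, apply Proposition \ref{prop:base}. Otherwise, Proposition
\ref{prop:reduce} reduces us to $\Irr_{X_1}(D',-x)$. As $D'$ has divisibility
$h$, this is isomorphic to $\Irr_{X_1}(D',-h)$, and Proposition
\ref{prop:base} again applies.

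For (b), the index divides the Euler characteristic of every twist, so
divides $h$. Let $\Gamma$ be the generic curve, a smooth curve of genus at
least $2$ over $k(|D|)$. The triples consisting of a curve in $|D|$ and two
of its points form a projective bundle over the open subset of $X\times X$
where the points impose independent conditions. Since $|D|$ cuts out the
canonical system on $\Gamma$, the group $\Pic(\Gamma\times\Gamma)$ is
generated by two copies of $\Pic(X)$, the diagonal, and the graph of the
hyperelliptic involution if there is one. That can only happen for $r\le2$.
Indeed, for $r\ge3$ we have $D^2\ge18$ and no curve has degree $1$ or $2$
against $D$, so $K+D$ separates the points of $\Gamma$ by Reider's theorem.

It follows that the Jacobian has endomorphism ring $\Z$ over $k(|D|)$, and
that a line bundle on $\Gamma\times\Gamma$ inducing the zero endomorphism has
degree in $r\Z$ on the fibers. Any Galois-invariant divisor class on $\Gamma$
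gives such a line bundle, as it is represented by a divisor over the function
field of $\Gamma$. So its degree lies in $r\Z$.

If the obstruction is killed by $e$, there is a line bundle of weight $e$ on
the Picard stack of $\Gamma$. Its N\'eron--Severi class is Galois-invariant,
so is a multiple of the theta class. Multiplying by a power of
$\det\dR\Gamma$, which has weight $x$, we may make that class zero. Over the
algebraic closure the bundle is then $M\mapsto\bigotimes M_{z_i}^{n_i}$ for a
unique divisor class $\sum n_iz_i$. This class is Galois-invariant, and its
degree is the weight. Thus $e\in x\Z+r\Z=h\Z$.
\end{proof}

\begin{rem}
Part (b) is analogous to results for the universal curve \cite{MR} and for K3
surfaces \cite{MM}.
\end{rem}

\begin{rem}
Consider Fuchsian Higgs bundles of rank $2h$ on the trivial bundle over
$\P^1$, with five poles, each residue having two eigenvalues of multiplicity
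$h$. This is an instance of $\Irr_X(D,x)$ with $\gcd(x,r)=h$. Recording one
eigenspace at each pole makes it generically an affine bundle over
$\mathrm{Gr}(h,2h)^5/\mathrm{PGL}_{2h}$, which is birational to the space of
pairs of $h\times h$ matrices up to conjugation. Rationality of $\Irr_X(D,x)$
in general would therefore imply that this space is stably rational for every
$h$. See \cite{Bel} for the status of that problem.
\end{rem}

\end{document}
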